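\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Pruned codings and Hereditarily James Tree spaces]
{\bf Pruned codings and a Hereditarily James Tree space with
reflexively saturated dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

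Our aim is to give a short and complete construction of a hereditarily
indecomposable (HI) Banach space which has no reflexive subspace,
although its dual is saturated with them. The first space containing
none of $c_0$, $\ell_1$ or a reflexive subspace is due to W.T. Gowers
\cite{G}. S.A. Argyros, A.D. Arvanitakis and A.G. Tolias \cite{AAT} later
built an HI example for which they also determined the operators, the
dual and the bidual. We prove their theorem, including all the properties
of that space announced in the introduction of \cite{AAT}. Throughout,
scalars are real, and subspaces and quotients are closed and infinite
dimensional.

\begin{theorem}\label{main}
There is a Banach space $X$ with a shrinking basis $(e_n^*)_n$ such that:
\begin{enumerate}
\item[(i)] $X$ is HI and has no reflexive subspace. In fact $X$ is
Hereditarily James Tree, and for every subspace $Y$ of $X$ the space
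$Y^{**}$ is nonseparable and contains $\ell_2$.
\item[(ii)] Every bounded operator on $X$, and every bounded operator on
$X^*$, equals $\lambda\Id+W$ with $W$ weakly compact and strictly
singular.
\item[(iii)] $X^*$ is HI and reflexively saturated, and $Y^*$ is HI for
every subspace $Y$ of $X$.
\item[(iv)] For a partition $\N=L_1\cup L_2$, both spaces
$X_{L_i}=\overline{\spann}\{e_n^*:n\in L_i\}$ have HI duals without
reflexive subspaces.
\item[(v)] $X^{**}/X$ is isomorphic to $\ell_2(\Gamma)$ with
$\#\Gamma=2^\omega$. A $w^*$-closed subspace of $X^{**}$ which is not
isomorphic to $\ell_2$ is nonseparable and contains $\ell_2$. Every
quotient of $X^*$ has $\ell_2$ as a quotient.
\end{enumerate}
\end{theorem}

The paper \cite{AAT} goes on to build other spaces, namely a nonseparable
one and one with unconditionally saturated dual. We do not treat those.

\subsection{Hereditarily James Tree spaces}
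Let $\mc D$ be the dyadic tree, enumerated level by level. In a space with
a shrinking basis, a block subspace has the \emph{James tree property} if
it contains a seminormalized block sequence $(\psi_t)_{t\in\mc D}$ whose
sums over finite segments of $\mc D$ are uniformly bounded. The space is
\emph{Hereditarily James Tree} if all its block subspaces have this
property and it contains neither $c_0$ nor $\ell_1$.

The construction in \cite{AAT} starts from a James tree ground space and
extends it by three families of operations. These are the unconditional
ones, the special ones which give the HI property, and the attractors,
which carry the ground set into every subspace of the predual. Norms are
estimated through the tree analysis of functionals and an auxiliary space.
Part (v) requires a second, recursively modified, norming set.

Argyros and P. Motakis \cite{AM} found another route to an HI space with a
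shrinking basis, no reflexive subspace and only scalar plus weakly compact
operators. It uses Schreier families, special convex combinations, and
saturation under constraints with four kinds of averages. Their main
theorems do not include (iii)--(v).

\subsection{The pruned coding}
We use a single norming set with a single conditional operation, the one of
Gowers' space: $\ell_2$ sums of disjoint paths in a coding tree. Three
observations make the proof short.

First, an HI space is reflexively saturated as soon as it has \emph{one}
reflexive subspace, and it has no reflexive subspace as soon as \emph{one}
of its subspaces has none. We therefore prune the tree so that a path can
be infinite only if it is supported on the odd integers or on the even
integers. The infinite paths put James trees in the subspaces of $X$
supported on the odd integers. They are negligible on a subspace of $X^*$
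which is close both to the odd and to the even coordinates. The HI property
spreads these two facts over $X$ and $X^*$. This replaces the ground space
and the attractors.

Second, long finite paths already give the HI property, so no special
weights are needed. One statement, Proposition \ref{key}, yields the HI
property of $X$ and of every $Y^*$, as well as the form of the operators.

Third, the basic inequality is replaced by the iteration of one inequality
between norms (Lemma \ref{iteration}). The resulting estimate also embeds
$(X^{**}/X)^*$ in a Hilbert space, so (v) needs no second construction.

Much is borrowed. The shape of the norm comes from \cite{G}, as presented
in the introduction of \cite{AAT}. G. Petsoulas and Th. Raikoftsalis
\cite{PR} showed that a space of that kind can be HI with only scalar plus
weakly compact operators. In \cite{AM} a well founded coding tree produces
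a reflexive space, while the full tree produces a space without reflexive
subspaces; here the two kinds of tree occur in one norm. The HI property is
used in \cite[Section 6]{AAT} to spread the absence of reflexive subspaces.
Codings go back to \cite{MR}. Rapidly increasing sequences and the scheme
for handling operators come from \cite{S} and \cite{GM}, and their use in
quotients from \cite{F} and \cite{AAT}.

Besides textbook facts (Ramsey's theorem, gliding humps, James' theorems on
shrinking and boundedly complete bases, Gantmacher's theorem), we use one
result without proof. It is the theorem of Odell and Rosenthal \cite{OR}:
\emph{if a separable Banach space does not contain $\ell_1$, then every
element of its bidual is the $w^*$ limit of a sequence from the space.}

Section 1 defines the space and Section 2 contains the norm estimates. The
HI property is proved in Section 3. Section 4 treats the bidual, reflexive
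saturation and the operators. Section 5 constructs the James trees and
completes the proof of Theorem \ref{main}.

\section{The norming set $D$ and the spaces $\X$ and $X$}

For $x\in c_{00}$ and an interval $E$ of $\N$, we write $Ex$ for the
restriction of $x$ to $E$. Block sequences $x_1<x_2<\cdots$ consist of
nonzero vectors. A vector is \emph{rational} if its coordinates are. We set
\[
m_j=2^{2^j},\qquad n_0=2,\qquad n_j=\big(m_j\,n_{j-1}^{2^j}\big)^2
\qquad(j\ge1).
\]
Thus $m_1=4$, $\sum_{i\ge j}1/m_i\le2/m_j$ and
$\sqrt{n_j}\ge m_j^2=m_{j+1}$.

\begin{definition}{\bf (the pruned coding)}
Let $L_1$ and $L_2$ be the sets of odd and of even integers. Independently,
partition $\N$ into infinite sets
$\Lambda_1,\Lambda_2,\Omega_0,\Omega_1,\Omega_2,\dots$. Let $\mc P$ be the
countable set of pairs $(j,f)$, with $f\in c_{00}$ rational, such that
\begin{enumerate}
\item[(a)] $j\in\Omega_d$ for some $d\ge1$, or
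\item[(b)] $j\in\Lambda_i$ and $\supp f\subset L_i$ for some $i\in\{1,2\}$.
\end{enumerate}
Fix an injection $\sigma:\mc P\to\N$ with $\sigma(j,f)>j$, such that
$\sigma(j,f)\in\Omega_{d-1}$ in case (a) and $\sigma(j,f)\in\Lambda_i$ in
case (b).
\end{definition}

\begin{definition}{\bf (paths and the norming set)}
Let $B\subset c_{00}$. A \emph{$B$-edge of index $j$} is a pair
$(j,f)\in\mc P$ such that $m_jf$ is a sum of at most $n_j$ successive
elements of $B$. A \emph{$B$-path} is a finite or infinite sequence
$s=(j_i,f_i)_i$ of $B$-edges with $j_{i+1}=\sigma(j_i,f_i)$. We put
$s^*=\sum_if_i$. Paths are \emph{disjoint} if no two of them have an index
in common.

The set $D$ is the smallest convex symmetric subset of $c_{00}$ which
contains every $e_n^*$, is closed under restriction to intervals, and
contains $\sum_{i=1}^ra_is_i^*$ whenever $s_1,\dots,s_r$ are disjoint finite
$D$-paths and $\sum a_i^2\le1$.

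The space $\X$ is the completion of $c_{00}$ under
$\|x\|=\sup_{f\in D}f(x)$, and $X$ is the closed span of $(e_n^*)_n$ in
$\X^*$.
\end{definition}

The closure properties pass to intersections, so $D$ exists. They hold for
the set $\{f\in c_{00}:\|f\|_\infty\le1\}$, which therefore contains $D$.
Hence $(e_n)_n$ is a normalized bimonotone basis of $\X$. By the bipolar
theorem in finite dimensions, $D$ contains every $f\in c_{00}$ of norm less
than $1$ in $\X^*$.

From now on edges and paths are $D$-edges and $D$-paths. For an infinite
path the sum $s^*$ converges pointwise, and for disjoint paths, finite or
not,
\begin{equation}\label{upper}
\Big\|\sum_ia_is_i^*\Big\|\le\Big(\sum_ia_i^2\Big)^{1/2}.
\end{equation}
A single edge is a path, so rational approximation gives
\begin{equation}\label{lower}
\|f_1+\dots+f_n\|\le m_j\qquad
\text{if } j\in\Omega_1,\ n\le n_j,\ f_1<\dots<f_n,\ \|f_i\|\le1.
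\end{equation}
Since $n_j/m_j\to\infty$, the basis $(e_n)_n$ is boundedly complete. Thus
$(e_n^*)_n$ is a shrinking basis of $X$, and $X^*=\X$ isometrically.

As $\sigma$ is injective, \emph{an index of a path determines all the
preceding edges.} So every path has a unique maximal backward extension. A
\emph{branch} is an infinite path which cannot be extended backwards. Two
distinct branches share only finitely many indices. A path with an index in
some $\Omega_d$ is finite, so \emph{for every branch $\beta$ the functional
$\beta^*$ is supported in $L_1$ or in $L_2$.}

\begin{definition}{\bf (the seminorms)}
For $x\in c_{00}$, let $\|x\|_{(N)}$ be the supremum of $\sum_l\|E_lx\|$ over
all families of at most $N$ successive intervals $E_l$. For $A\subset\N$ and
a path $s$, put
\[
s_A(x)=\sum_{(j,f)\in s,\ j\in A}f(x),\qquad
J_A(x)=\sup_{\mc S}\Big(\sum_{s\in\mc S}s_A(x)^2\Big)^{1/2},
\]
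where $\mc S$ ranges over the finite families of disjoint finite paths. The
symbols $J_{<j}$, $J_{\ge j}$ and $J_{>j}$ have the obvious meaning.
\end{definition}

\begin{lemma}\label{elementary}
Let $x\in c_{00}$.
\begin{enumerate}
\item[(a)] $\|x\|=\max\{\|x\|_\infty,\ \sup_EJ_\N(Ex)\}$, and
$J_A(x)\le\|x\|$ for every interval $A$.
\item[(b)] $J_{[p,q]}(x)\le\frac2{m_p}\|x\|_{(n_q)}$ and
$J_{\ge p}(x)\le\frac2{m_p}\|x\|_{\ell_1}$.
\item[(c)] If $x_1<\dots<x_n$ have norm at most $1$, then
$\|\sum_kx_k\|_{(N)}\le n+N$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(a) By minimality, $D$ is the convex hull of the $\pm e_n^*$ and of the
restrictions to intervals of the sums $\sum a_is_i^*$ in its definition.
Also, the edges of a path with indices in an interval form a path.

(b) An edge $(j,f)$ satisfies
$m_j|f(x)|\le\|x\|_{(n_j)}\le\|x\|_{\ell_1}$, and a disjoint family has at
most one edge of each index.

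(c) At most $n+N$ of the vectors $E_lx_k$ are nonzero.
\end{proof}

\section{Rapidly increasing sequences and exact pairs}

In this section we estimate sums of block vectors. Lemma \ref{tree} controls
the edges of large index and Lemma \ref{iteration} those of small index.

\begin{definition}{\bf (rapidly increasing sequences)}
A block sequence $(x_k)_k$ in $\X$ is a \emph{$C$-RIS} if
$\|x_k\|_{(k)}\le C$ for all $k$. It is a \emph{RIS} if this holds for some
$C$.
\end{definition}

A subsequence of a $C$-RIS is a $C$-RIS, and its successive differences
$x_{2k}-x_{2k-1}$ form a $2C$-RIS. By Lemma \ref{elementary}(c), successive
averages of lengths $1,2,3,\dots$ of a bounded block sequence form a RIS.

\begin{lemma}\label{cauchy}
Every bounded block sequence in $\X$ has a subsequence $(x_k)_k$ such that
$\lim_k\beta^*(x_k)$ exists for every branch $\beta$.
\end{lemma}

\begin{proof}[\bf Proof.]
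This is the usual argument for James tree spaces, cf.\ \cite{AAT}. Let
$\|x_k\|\le1$. Finitely many distinct branches $\beta_i$ become disjoint
after the removal of finite initial parts, and these parts vanish on $x_k$
for large $k$. So $\limsup_k\sum_i\beta_i^*(x_k)^2\le1$ by \eqref{upper}.

Fix $\e>0$. As long as some unlisted branch has
$\limsup_k|\beta^*(x_k)|>\e$, list it and pass to a subsequence along which
$\beta^*(x_k)$ has a limit of modulus greater than $\e$. This stops after at
most $\e^{-2}$ steps. Now diagonalize over $\e=1,\frac12,\frac13,\dots$.
\end{proof}

When all these limits exist we put
\[
\gamma=\gamma\big((x_k)_k\big)
=\Big(\sum_\beta\lim_k\beta^*(x_k)^2\Big)^{1/2}.
\]
The proof shows that $\gamma$ is finite. The next lemma is a relative of the
theorem of Amemiya and Ito \cite{AI} on weakly null sequences in James tree
spaces.

\begin{lemma}\label{tree}
Let $(x_k)_k$ be a $1$-RIS for which $\gamma$ is defined, and let $j\in\N$.
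After passing to a subsequence, every finite $I\subset\N$ satisfies
\[
J_{\ge j}\Big(\sum_{k\in I}x_k\Big)
\le\Big(\gamma+\frac3{m_j}\Big)\#I+2\sqrt{\#I}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Put $\delta=1/(3m_j)$. Using Lemma \ref{elementary}(b), choose recursively a
subsequence and finite intervals $j<A_1<A_2<\cdots$ such that
\[
\|x_k\|_{(n_{\min A_k})}\le1,\qquad J_{>\max A_k}(x_k)\le\delta/k.
\]
In later subsequences each $x_k$ keeps its interval. Write
$s[k]=s_{A_k}(x_k)$. By Lemma \ref{elementary}(b),
\begin{equation}\label{window}
J_{[p,\infty)\setminus A_k}(x_k)\le 2/m_p+\delta/k\qquad(p<\min A_k).
\end{equation}
The edges of a branch $\beta$ with index below a fixed $p$ vanish on $x_k$
for large $k$, so \eqref{window} gives $\beta[k]-\beta^*(x_k)\to0$. By
\eqref{window} with $p=j$, it suffices to arrange that every disjoint family
$\mc S$ satisfies
\begin{equation}\label{goal}
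\Big(\sum_{s\in\mc S}\Big(\sum_{k\in I}s[k]\Big)^2\Big)^{1/2}
\le(\gamma+2\delta)\#I+2\sqrt{\#I}.
\end{equation}

\emph{Choice of the subsequence.} The numbers
$\mu_r=\limsup_k\sup_{\#\mc S\le r}\sum_{s\in\mc S}s[k]^2$ increase with $r$
and are at most $1$. Fix $r$ with $\sup_q\mu_q<\mu_r+\delta^2$. Along a
subsequence there are disjoint families $\mc T_k=(t_{k,i})_i$, of a fixed
size at most $r$ and with all indices in $A_k$, such that
$\sum_it_{k,i}[k]^2\to\mu_r$. Since $\mu_{r+N}<\mu_r+\delta^2$, the following
holds for each $N$ and all large $k$.
\begin{enumerate}
\item[(P1)] If at most $N$ disjoint paths $s$ share no index with the members
of $\mc T_k$, then $\sum_ss[k]^2\le\delta^2$.
\end{enumerate}
Passing to a subsequence, assume that for each $i$ the index set of the
maximal backward extension of $t_{k,i}$ converges pointwise to a set
$P_i\subset\N$. An index determines the preceding edges, so an infinite $P_i$
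is the index set of a branch. Let $\mc B$ be the finite set of these
branches, and let $N_0$ exceed all elements of the finite sets $P_i$. For the
same reason, the following holds for each $N$ and all large $k$.
\begin{enumerate}
\item[(P2)] If $s$ shares an index with a member of $\mc T_k$, then the edges
of $s$ with indices in $[N_0,N]$, if any, lie on one branch from $\mc B$.
\end{enumerate}
Pass to a final subsequence such that $N_0\le\min A_1$, such that
$\sum_{\beta\in\mc B}\beta[k]^2\le(\gamma+\delta)^2$ for all $k$, and such
that (P1) and (P2) hold for every $k\ge2$ with $N=\max A_{k-1}$.

\emph{Proof of \eqref{goal}.} Call $s\in\mc S$ \emph{regular at $k$} if
$k=1$, or if its edges with indices in $[N_0,\max A_{k-1}]$, if any, lie on
one branch from $\mc B$. We split the nonzero entries of the matrix
$(s[k])_{s\in\mc S,\,k\in I}$ into three parts.

(1) The entries with $s$ not regular at $k$. For fixed $k$, each such $s$
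has an index at most $\max A_{k-1}$, so there are at most $\max A_{k-1}$ of
them. By (P2) and (P1) these entries of column $k$ have $\ell_2$ norm at most
$\delta$. This part contributes at most $\delta\,\#I$ to \eqref{goal}.

(2) The first and the last of the remaining entries in each row. Their
contribution is at most
$\big(2\sum_{k\in I}\sum_{s\in\mc S}s[k]^2\big)^{1/2}\le\sqrt{2\,\#I}$.

(3) All other entries. For such an entry $s[k]$ there are $l<k<l'$ such that
$s$ has indices in $A_l$ and in $A_{l'}$ and is regular at $l'$. So $s$ runs
along some $\beta\in\mc B$ from before $A_k$ until it has left $A_k$. Hence
$s$ and $\beta$ have the same edges with indices in $A_k$, and
$\beta[k]=s[k]\ne0$. For fixed $k$, disjoint paths $s$ give distinct
$\beta$. So these entries of column $k$ have $\ell_2$ norm at most
$\gamma+\delta$, and this part contributes at most $(\gamma+\delta)\#I$.
\end{proof}

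\begin{lemma}\label{iteration}
Let $x_1<\dots<x_{n_j}$ have norm at most $1$ and let $a\ge0$. Suppose that
$J_{\ge j}(\sum_{k\in I}x_k)\le a\,\#I+2\sqrt{\#I}$ for every interval
$I\subset[1,n_j]$. Then
\[
\Big\|\frac1{n_j}\sum_{k=1}^{n_j}x_k\Big\|_{(n_{j-1})}\le2a+\frac{10}{m_j}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Write $x=\sum_kx_k$, $n=n_j$, $p=n_{j-1}$ and $r=2^j$. Let $\nu(E)$ be the
number of $x_k$ supported in an interval $E$. Then $Ex$ is the sum of these
$x_k$ and of at most two vectors of norm at most $1$, so
$J_{\ge j}(Ex)\le a\nu(E)+4\sqrt n$. Also
$J_{<j}(Ex)\le\frac12\|Ex\|_{(p)}$ by Lemma \ref{elementary}(b). Both bounds
increase with $E$, and $\|x\|_\infty\le1$, so Lemma \ref{elementary}(a) gives
\[
\|Ex\|\le\tfrac12\|Ex\|_{(p)}+a\nu(E)+4\sqrt n.
\]
Summing over $N$ successive intervals we obtain
\[
\|x\|_{(N)}\le\tfrac12\|x\|_{(pN)}+an+4N\sqrt n.
\]
Apply this for $N=p,p^2,\dots,p^r$, and then apply Lemma
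\ref{elementary}(c). The result is
\[
\|x\|_{(p)}\le2^{-r}(n+p^{r+1})+2an+8p^r\sqrt n.
\]
Since $2^r=m_j$, $p^{r+1}\le n$ and $p^r\sqrt n=n/m_j$, the lemma follows.
\end{proof}

\begin{corollary}\label{exact}
Let $(x_k)_k$ be a $C$-RIS for which $\gamma$ is defined, and let $j\in\N$.
There are sets $I$ with $\#I=n_j$ and $\min I$ arbitrarily large such that
$y=\frac{m_j}{n_j}\sum_{k\in I}x_k$ satisfies
\[
\|y\|\le\|y\|_{(n_{j-1})}\le2\gamma m_j+16C,\qquad
J_{>j}(y)\le\gamma m_j+5C/m_j.
\]
In particular, a RIS with $\gamma=0$ is weakly null.
\end{corollary}

\begin{proof}[\bf Proof.]
We may assume that $C=1$. Apply Lemma \ref{tree} for $j$ and then for $j+1$,
and take any $n_j$ terms of the resulting subsequence. The first estimate
follows from Lemma \ref{iteration}, and the second from
$\sqrt{n_j}\ge m_j^2=m_{j+1}$. If $\gamma=0$, then every subsequence has
convex combinations $y/m_j$ of arbitrarily small norm.
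\end{proof}

\begin{definition}{\bf (paired sequences and exact pairs)}
A sequence $(x_k,f_k)_k$ is \emph{paired} if $(x_k)_k$ is a weakly null RIS,
each $f_k$ is a nonzero rational element of $D$, and there are intervals
$E_1<E_2<\cdots$ such that $x_k$ and $f_k$ are supported in $E_k$. With $I$
and $y$ as in Corollary \ref{exact}, where now $\gamma=0$, and with
$g=\frac1{m_j}\sum_{k\in I}f_k$, we call $(y,g)$ an \emph{exact pair of index
$j$} built on $I$.
\end{definition}

Observe that $g(y)$ is the mean of the numbers $f_k(x_k)$, $k\in I$, and that
$(j,g)$ is an edge whenever it belongs to $\mc P$.

\begin{proposition}\label{key}
Let $(x_k,f_k)_k$ be paired, with $f_k(x_k)=0$ for all $k$, and let $\e>0$.
There are finitely supported sequences $(a_k)_k$, $(b_k)_k$ in $[0,1]$ with
\[
\sum_ka_kb_k=1,\qquad\Big\|\sum_ka_kx_k\Big\|<\e,\qquad
\Big\|\sum_kb_kf_k\Big\|\le1.
\]
\end{proposition}

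\begin{proof}[\bf Proof.]
We may assume that $(x_k)_k$ is a $1$-RIS. Take $j$ with $256/m_j<\e$, put
$n=n_j$, and pick $j_1\in\Omega_n$ with $j_1>j$. For $i=1,\dots,n$ choose
exact pairs $(y_i,g_i)$ of index $j_i$, built on successive sets, where
$j_{i+1}=\sigma(j_i,g_i)$. This is possible because $j_i\in\Omega_{n-i+1}$.
Define the coefficients by
\[
\sum_ka_kx_k=\frac1n\sum_{i=1}^ny_i,\qquad\sum_kb_kf_k=\sum_{i=1}^ng_i.
\]
Then $\sum a_kb_k=1$. Also $\|\sum g_i\|\le1$, since $(j_i,g_i)_{i\le n}$ is
a path.

It remains to estimate $\sum y_i$. By Lemma \ref{elementary}(b) and Corollary
\ref{exact},
\[
J_{[j,\infty)\setminus\{j_i\}}(y_i)\le\frac{32}{m_j}+\frac5{m_{j_i}}
\le\frac{37}{m_j}.
\]
If a path $s$ has indices $j_i$ and $j_{i'}$ with $i<i'$, then its edge of
index $j_i$ is $(j_i,g_i)$, and so $s_{\{j_i\}}(y_i)=g_i(y_i)=0$. Thus, for
each $s$, at most one of the numbers $s_{\{j_i\}}(y_i)$ is nonzero, and its
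modulus is at most $\|y_i\|\le16$. In a disjoint family each $j_i$ is an
index of at most one path. Therefore
\[
J_{\ge j}\Big(\sum_{i\in I}y_i\Big)\le\frac{37}{m_j}\#I+16\sqrt{\#I}
\qquad(I\subset[1,n]).
\]
Lemma \ref{iteration}, applied to the vectors $y_i/16$ with $a=3/m_j$, gives
$\|\frac1n\sum y_i\|\le256/m_j<\e$.
\end{proof}

\section{The HI property of $X$ and of the duals of its subspaces}

In this section $Y$ is a subspace of $X$, and $Q:\X\to Y^*$ is the
restriction map. We find paired sequences near any subspace of $Y^*$ and then
apply Proposition \ref{key}. Recall that bounded block sequences in $\X=X^*$
are $w^*$ null.

\begin{lemma}\label{lift}
\begin{enumerate}
\item[(a)] Let $(v_k)_k$ be $w^*$ null in $Y^*$ with $\|v_k\|\to1$. After
passing to a subsequence, there is a block sequence $(x_k)_k$ with
$\|x_k\|\le3$ and $\|Qx_k-v_k\|\to0$.
\item[(b)] Let $(x_k)_k$ be a bounded block sequence with $\|Qx_k\|>1$. After
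passing to a subsequence, there are rational $f_k\in D$ and intervals
$E_1<E_2<\cdots$ such that $x_k$ and $f_k$ are supported in $E_k$,
$f_k(x_k)>1/3$ and $\dist(f_k,Y)\to0$. If $Y\subset X_{L_i}$, then also
$\supp f_k\subset L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(a) Extend $v_k$ to $z_k\in\X$ of the same norm. Along a subsequence,
$(z_k)_k$ has a $w^*$ limit $z$, with $\|z\|\le1$ and $Qz=0$. Apply a gliding
hump to $(z_k-z)_k$.

(b) Choose $h_k\in Y$ with $\|h_k\|<1<h_k(x_k)$. Along a subsequence,
$(h_k)_k$ converges coordinatewise and $|h_{k-1}(x_k)|<1/4$. The functionals
$g_k=(h_k-h_{k-1})/2\in Y$ tend to zero coordinatewise and satisfy
$\|g_k\|<1$ and $g_k(x_k)>1/3$. Along a further subsequence there are
successive intervals $E_k\supset\supp x_k$ with $\|g_k-E_kg_k\|\to0$. Let
$f_k$ be a sufficiently close rational approximation of $E_kg_k$ with the
same support.
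\end{proof}

\begin{proposition}\label{pairs}
For every subspace $V$ of $Y^*$ there is a paired sequence $(x_k,f_k)_k$ with
\[
f_k(x_k)=1,\qquad\dist(Qx_k,V)\to0,\qquad\dist(f_k,Y)\to0.
\]
If $Y\subset X_{L_i}$, then the $f_k$ may be taken supported in $L_i$.
\end{proposition}

\begin{proof}[\bf Proof.]
We use James' blocking argument in $Y^*$. As $Y$ is separable, $V$ contains a
normalized $w^*$ null sequence. Lemma \ref{lift}(a) and scaling give a
bounded block sequence $(z_k)_k$ with $\|Qz_k\|>1$ and $\dist(Qz_k,V)\to0$.
We may assume that it satisfies the conclusion of Lemma \ref{lift}(b). By
Ramsey's theorem we may also assume that
\[
\alpha(n)=\lim_{\#I=n,\ \min I\to\infty}\Big\|\frac1n\sum_{k\in I}Qz_k\Big\|
\]
exists for every $n$. Testing on sums of the functionals from Lemma
\ref{lift}(b) and using \eqref{lower}, we get $\alpha(n)\ge1/(3m_j)$ whenever
$j\in\Omega_1$ and $n\le n_j$.

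Fix $N$. For large $j\in\Omega_1$ and $r=2^j$ we have $N^{2r}\le n_j$, and so
$\alpha(N^{2r})\ge2^{-r}/3>2^{-2r}\alpha(1)$. Hence
$\alpha(Nn)>\alpha(n)/2$ for some $n$. Take successive sets $I_l$ of size $n$
and apply Lemma \ref{lift}(a) to
$v_l=\frac1{n\alpha(n)}\sum_{k\in I_l}Qz_k$. Let $(u_l)_l$ be the resulting
block sequence, and put $w=\frac2N(u_{l+1}+\dots+u_{l+N})$. Then
$\|w\|_{(N)}\le12$ by Lemma \ref{elementary}(c). Moreover, as $l\to\infty$,
\[
\|Qw\|\to2\alpha(Nn)/\alpha(n)>1,\qquad\dist(Qw,V)\to0.
\]

Doing this for $N=1,2,\dots$ we obtain a $12$-RIS $(w_k)_k$ with
$\|Qw_k\|>1$ and $\dist(Qw_k,V)\to0$. Pass to a subsequence as in Lemma
\ref{cauchy}, and then to one with functionals $(g_k)_k$ as in Lemma
\ref{lift}(b). Put $f_k=g_{2k}$ and
$x_k=(w_{2k}-w_{2k-1})/g_{2k}(w_{2k})$. Then $(x_k)_k$ is a RIS with
$\gamma=0$, so it is weakly null by Corollary \ref{exact}. The other
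requirements hold by construction.
\end{proof}

\begin{theorem}\label{hi}
For every subspace $Y$ of $X$, the space $Y^*$ is HI. In particular $\X$ and
$X$ are HI.
\end{theorem}

\begin{proof}[\bf Proof.]
Let $V_1,V_2$ be subspaces of $Y^*$ and let $\e>0$. Take paired sequences
$(y_k,g_k)_k$ for $V_1$ and $(z_k,h_k)_k$ for $V_2$ from Proposition
\ref{pairs}, and pass to subsequences whose supporting intervals alternate.
Put $f_k=(g_k+h_k)/2$. Then $(y_k-z_k,f_k)_k$ is paired, $f_k(y_k-z_k)=0$ and
$f_k(y_k)=1/2$.

Choose $\phi_k\in Y$ with $\|f_k-\phi_k\|\to0$. Since $(y_l)_l$ is bounded
and $w^*$ null, we may pass to a subsequence for which
\[
\sum_k\big(\|f_k-\phi_k\|+\dist(Qy_k,V_1)+\dist(Qz_k,V_2)\big)
+\sum_{k,l}|(f_k-\phi_k)(y_l)|<\e.
\]
Take $(a_k)_k$, $(b_k)_k$ from Proposition \ref{key}, and put
$y=\sum a_ky_k$, $z=\sum a_kz_k$ and $\phi=\sum b_k\phi_k\in Y$. Then
$\|\phi\|\le1+\e$ and $\phi(y)\ge\frac12-\e$, so
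$\|Qy\|\ge(\frac12-\e)/(1+\e)$. On the other hand $\|Qy-Qz\|$,
$\dist(Qy,V_1)$ and $\dist(Qz,V_2)$ are all less than $\e$. As $\e$ is
arbitrary, $V_1+V_2$ is not a topological direct sum. So $Y^*$ is HI.

A decomposition of $Y$ would give one of $Y^*$. Hence $X$ is HI.
\end{proof}

\begin{remark}\label{transfer}
Let $Y_1,Y_2$ be subspaces of an HI space with a basis. The unit spheres of
any finite codimensional subspaces of $Y_1$ and $Y_2$ are at distance zero.
So a gliding hump gives equivalent normalized basic sequences $(y_k^i)_k$ in
$Y_i$, $i=1,2$, with $\sum_k\|y_k^1-y_k^2\|<\infty$. If $Y_i$ is a block
subspace, then $(y_k^i)_k$ may be taken to be a block sequence.
\end{remark}

\section{The structure of $\X^*$ and the space of operators $\mc L(\X)$}

In this section we describe the annihilator $X^\perp\subset\X^{**}$ of $X$
and draw the consequences for $\X$ and its operators. Recall that
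$\X^{**}=\X\oplus X^\perp$ and $X^\perp=(X^{**}/X)^*$.

\begin{proposition}\label{bidual}
Every nonzero $\xi\in X^\perp$ is the $w^*$ limit of a RIS, and
\[
\Big(\sum_\beta\xi(\beta^*)^2\Big)^{1/2}\le\|\xi\|
\le2\Big(\sum_\beta\xi(\beta^*)^2\Big)^{1/2},
\]
where $\beta$ ranges over the branches. Consequently $X^{**}/X$ is isomorphic
to a Hilbert space, and $\X^*$ is the closed span of $X$ and the functionals
$\beta^*$.
\end{proposition}

\begin{proof}[\bf Proof.]
The left inequality follows from \eqref{upper}, since $\xi$ vanishes on
finite initial parts of branches. The HI space $\X$ does not contain
$\ell_1$, so by the Odell--Rosenthal theorem $\xi$ is the $w^*$ limit of a
sequence in $\X$. This sequence is bounded and coordinatewise null. We may
therefore take it to be a block sequence and, after averaging, a $C$-RIS. Its
number $\gamma$ is the left hand side above. By Corollary \ref{exact}, for
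every $j$ it has arbitrarily late averages of norm at most
$2\gamma+16C/m_j$. Hence $\|\xi\|\le2\gamma$.

Thus $(X^{**}/X)^*$ embeds in a Hilbert space. The last assertion follows
from the Hahn--Banach theorem.
\end{proof}

\begin{theorem}\label{saturated}
The space $\X$ is reflexively saturated.
\end{theorem}

\begin{proof}[\bf Proof.]
By Remark \ref{transfer} there are normalized block sequences $(x_k)_k$ and
$(x_k')_k$, supported in $L_1$ and $L_2$ respectively, with
$\sum\|x_k-x_k'\|<\infty$. Each $\beta^*$ vanishes on one of the two
sequences, so $\sum_k|\beta^*(x_k)|<\infty$. Hence the norm of $\beta^*$ on
$\spann\{x_k:k\ge n\}$ tends to zero. The same is true for the elements of
$X$ and so, by Proposition \ref{bidual}, for all elements of $\X^*$. Thus
$(x_k)_k$ is shrinking. It is also boundedly complete, so it spans a
reflexive subspace. By Remark \ref{transfer}, every subspace of $\X$ contains
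a reflexive one.
\end{proof}

\begin{lemma}\label{line}
If $T\in\mc L(\X)$ and $(x_k)_k$ is a weakly null RIS, then
$\dist(Tx_k,\R x_k)\to0$.
\end{lemma}

\begin{proof}[\bf Proof.]
Otherwise we may assume that $\dist(Tx_k,\R x_k)>\delta>0$ for all $k$. After
perturbations tending to zero in $\ell_1$, we may also assume that the $x_k$
are rational. Since $(Tx_k)_k$ is weakly null, along a subsequence there are
successive intervals $E_k\supset\supp x_k$ with
$\sum\|Tx_k-E_kTx_k\|<\delta/4$.

By the Hahn--Banach theorem there is a functional of norm less than $1$ which
vanishes at $x_k$ and exceeds $\delta$ at $Tx_k$. Restrict it to $E_k$ and
approximate it within the rational hyperplane $\{f:f(x_k)=0\}$. This gives a
rational $f_k\in D$, supported in $E_k$, with $f_k(x_k)=0$ and
$f_k(Tx_k)>\delta/2$. For any $\e>0$, Proposition \ref{key} now yields
\[
\e\|T\|\ge\Big(\sum_kb_kf_k\Big)\Big(\sum_ka_kTx_k\Big)
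\ge\sum_ka_kb_kf_k(Tx_k)-\frac\delta4\ge\frac\delta4,
\]
which is absurd for small $\e$.
\end{proof}

\begin{theorem}\label{operators}
For every $T\in\mc L(\X)$ there is $\lambda\in\R$ such that $W=T-\lambda\Id$
is strictly singular and weakly compact.
\end{theorem}

\begin{proof}[\bf Proof.]
Proposition \ref{pairs} with $Y=X$ gives, for every subspace $V$ of $\X$, a
weakly null RIS $(z_k)_k$ with $\|z_k\|\ge1$ and $\dist(z_k,V)\to0$. Fix one
such sequence. By Lemma \ref{line} we may pass to a subsequence and choose
$\lambda$ so that $Wz_k\to0$.

We claim that $Wx_k\to0$ for every weakly null RIS $(x_k)_k$. It is enough to
find a subsequence with this property, so we may assume that
$x_1<z_1<x_2<z_2<\cdots$. By Lemma \ref{line} there are scalars with
$Wx_k-\alpha_kx_k\to0$ and $W(x_k+z_k)-\mu_k(x_k+z_k)\to0$. Subtracting, we
get $(\alpha_k-\mu_k)x_k-\mu_kz_k\to0$. By bimonotonicity $\mu_k\to0$. Hence
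$W(x_k+z_k)\to0$, and the claim follows.

By the claim and the first sentence of the proof, $W$ is strictly singular.
Now let $0\ne\xi\in X^\perp$ be the $w^*$ limit of a RIS $(x_k)_k$. The
successive differences of any subsequence form a weakly null RIS, so
$(Wx_k)_k$ is norm Cauchy. Hence $W^{**}\xi\in\X$. Thus $W^{**}$ maps
$\X\oplus X^\perp$ into $\X$, which means that $W$ is weakly compact.
\end{proof}

\section{The James tree structure of $X$}

So far we have not used the existence of infinite paths. We now produce them
inside $X_{L_1}$ and $X_{L_2}$. For a subspace $Y$ of $X$, we identify
$Y^{**}$ with the $w^*$ closure of $Y$ in $X^{**}=\X^*$.

\begin{proposition}\label{james}
Let $Y$ be a block subspace of $X_{L_i}$, where $i\in\{1,2\}$, and let $V$ be
a subspace of $Y^*$. Then
\begin{enumerate}
\item[(a)] $Y$ has the James tree property;
\item[(b)] $V^*$ contains a uniformly separated set of cardinality
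$2^\omega$;
\item[(c)] $Y^{**}$ contains $\ell_2$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof.]
Take $(x_k,f_k)_k$ from Proposition \ref{pairs}, with $\supp f_k\subset L_i$
and $(x_k)_k$ a $C$-RIS. Put $K=16C\ge16$ and $\e=1/(8K)$. After passing to a
subsequence, there is a block sequence $(\phi_k)_k$ in $Y$ with
\[
\sum_k\big(\|f_k-\phi_k\|+\dist(Qx_k,V)\big)<\e.
\]
Following the enumeration of $\mc D$, choose exact pairs $(y_t,g_t)$ of index
$j_t$, built on successive sets $I_t$, where
\[
j_\emptyset\in\Lambda_i,\qquad j_{t0}=j_{t1}=\sigma(j_t,g_t).
\]
The recursion never stops, because $j_t\in\Lambda_i$ and
$\supp g_t\subset L_i$. Along each segment of $\mc D$ the edges $(j_t,g_t)$
form a path. Moreover $\|y_t\|\le K$, $g_t(y_t)=1$, and $g_t(y_u)=0$ for
$t\ne u$. Put $\psi_t=\frac1{m_{j_t}}\sum_{k\in I_t}\phi_k\in Y$, so that
$\sum_t\|\psi_t-g_t\|<\e$.

(a) The block sequence $(\psi_t)_t$ satisfies $\|\psi_t\|\ge1/K-\e$. By
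\eqref{upper} its sums over finite segments have norm at most $2$.

(b) For each infinite branch $b$ of $\mc D$, let $\psi_b\in Y^{**}$ be the
$w^*$ sum of $(\psi_t)_{t\in b}$. Choose $v_t\in V$ with $\|v_t-Qy_t\|<\e$.
Then $\psi_b(v_t)$ is within $K\e+2\e<1/4$ of $1$ if $t\in b$, and of $0$
otherwise. So the restrictions of the $\psi_b$ to $V$ are at mutual distance
at least $1/(2K+2)$.

(c) For $n\in\N$, let $s_n$ be the path given by the nodes $0^n10^l$,
$l\ge1$, and let $\theta_n\in Y^{**}$ be the $w^*$ sum of the $\psi_t$ over
these nodes. No two of all these nodes have the same parent, so the paths
$s_n$ are disjoint. Hence $\|\sum c_n\theta_n\|\le2(\sum c_n^2)^{1/2}$ by
\eqref{upper}. Also $\dist(\theta_n,X)=\dist(s_n^*,X)\ge1/K$, because $s_n^*$
equals $1$ on a $w^*$ null sequence of vectors $y_t$. So the images of the
$\theta_n$ in $X^{**}/X$ are seminormalized and weakly null. By Proposition
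\ref{bidual}, a subsequence of these images is equivalent to the basis of
$\ell_2$. This gives a lower $\ell_2$ estimate for the corresponding
$\theta_n$, which therefore span $\ell_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}.]
(i) The space $X$ is HI by Theorem \ref{hi}, so it contains neither $c_0$ nor
$\ell_1$. By Remark \ref{transfer}, every subspace $Y$ of $X$ contains a
sequence equivalent to a block sequence of $X_{L_1}$. If $Y$ is a block
subspace, this sequence may be taken to be a block sequence. Now apply
Proposition \ref{james}, with $V$ the whole dual.

(ii) For $X^*=\X$ this is Theorem \ref{operators}. If $T\in\mc L(X)$, then
$T^*-\lambda\Id$ is weakly compact for some $\lambda$, and hence so is
$T-\lambda\Id$. The latter is strictly singular, because $X$ has no reflexive
subspace.

(iii) This is the content of Theorems \ref{hi} and \ref{saturated}.

(iv) Apply Theorem \ref{hi} and Proposition \ref{james}(b) with $Y=X_{L_i}$.
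The subspaces of $Y^*$ are separable and have nonseparable duals, so none of
them is reflexive.

(v) The space $X$ is separable, and $X^{**}$ has density $2^\omega$ by
Proposition \ref{james}(b). So the first assertion follows from Proposition
\ref{bidual}.

For the second we use the dichotomy of \cite[Section 5]{AAT}. Let $U$ be a
$w^*$-closed subspace of $X^{**}$. Suppose first that the quotient map onto
$X^{**}/X$ is an isomorphism on a finite codimensional subspace of $U$. Then
$U$ is isomorphic to a Hilbert space. It has a separable predual, so it is
isomorphic to $\ell_2$.

Otherwise, for every $n$ there are unit vectors of $U$ which vanish on
$e_1,\dots,e_n$ and are arbitrarily close to $X$. So there are $u_k\in U$ and
a normalized block sequence $(f_k)_k$ in $X$ with $\sum\|u_k-f_k\|<1/2$. Let
$Y$ be the closed span of $(f_k)_k$. Every $\theta\in Y^{**}$ is a $w^*$ sum
$\sum c_kf_k$ with $|c_k|\le\|\theta\|$. The map
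\[
\theta\mapsto\theta+\sum_kc_k(u_k-f_k)
=w^*\text{-}\lim_n\sum_{k\le n}c_ku_k
\]
is then an isomorphism of $Y^{**}$ into $U$. By (i), $U$ is nonseparable and
contains $\ell_2$.

Finally, the dual of a quotient $Z$ of $X^*$ is a $w^*$-closed subspace of
$X^{**}$. It therefore has a subspace $H$ isomorphic to $\ell_2$. The
evaluation map $Z\to H^*$ is onto, because its adjoint is the inclusion of
$H$ in $Z^*$.
\end{proof}

\end{document}
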